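# The type $B$ Tamari lattice from slopes of chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas and Reading showed that the centrally symmetric triangulations of a $(2n+2)$-gon form a lattice whose covering relations are suitably directed flips. We give a short, self-contained proof which works directly with the chords of the polygon. Its main step is to flip the chord of least slope among those which obstruct a comparison. The same argument determines the possible homotopy types of intervals.

## Introduction

The Tamari lattice of type $A_n$ orders the triangulations of a convex $(n+3)$-gon by directing the flips between them. Its counterpart in type $B_n$ orders $T_n^B$, the set of triangulations of a $(2n+2)$-gon which are invariant under a half-turn. The main theorem of Thomas [Tho, Theorem 1], found independently by Reading [Rea], says that the directed symmetric flips are exactly the covering relations of a lattice. Our purpose is to give a simpler proof of this theorem.

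We first recall the known proofs. Thomas encodes triangulations by bracket vectors and characterizes the vectors which occur. He then matches the covers of the componentwise order with flips by a case analysis, and builds meets and joins from two correction operators. Reading starts from the lattice property of weak order, shows that the fibres of a map from permutations to triangulations form a lattice congruence, identifies the covers of the quotient, and reaches type $B$ by symmetry. His type $A$ lattices, the Cambrian lattices, have since been obtained from torsion classes [IT], Grid-Tamari orders [Mc1], and framing lattices [BC]. To reach type $B$ from one of these theories, one takes the fixed points of the half-turn, and must then identify the covers among them.

The proof below needs no encoding, no auxiliary lattice, and no quoted result. Say that one chord *rises through* another if it crosses it and has the larger slope. If a chord $A$ rises through some chords of a triangulation, we flip the one of least slope. This flip goes up, and the new chord rises only through chords which $A$ or the old triangulation already rose through (Lemma 3). Together with a short monotonicity lemma, this yields a criterion for comparing triangulations, the covering relations, and the existence of joins.

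Several ingredients have precedents. The use of slopes to direct flips is taken from [Rea], and an observation like Lemma 2 is used by Pilaud [Pil]. The comparison criterion (Proposition 1) is of a known kind. Compare the submersion sets of Edelman and Reiner [ER] and, most closely, the description of framing lattices by clockwise pairs of routes due to von Bell and Ceballos [BC], who go on to obtain the lattice property from an analysis of polygonal intervals and the local criterion of [BEZ]. Moving towards a target by single mutations is a standard device in $\tau$-tilting theory [AIR, DIJ], and Lemma 4 is a combinatorial counterpart of it. What we contribute is the least-slope argument, and its use to produce joins directly.

The next two sections contain the whole proof. The last section gives a by-product. We do not treat the results of [Tho] on noncrossing partitions, left modular chains, or the pseudo-types $BD_n^S$.

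## Triangulations in type $B$

Let $P$ be a centrally symmetric convex polygon whose vertices, in clockwise order, are $1,\dots,n+1,\bar 1,\dots,\overline{n+1}$. A *chord* joins two non-adjacent vertices, and two distinct chords *cross* if they meet in the interior of $P$. A triangulation is a maximal set of pairwise noncrossing chords. The half-turn takes a chord $C$ to a chord $\bar C$, and $T_n^B$ is the set of triangulations which it preserves.

Let $C$ be a chord of $S\in T_n^B$. The two triangles of $S$ along $C$ form a quadrilateral $Q(C)$, whose other diagonal we call $C'$. The colouring rule of [Tho] is as follows.

- If the ends of $C$ are of the same kind (both barred or both unbarred), then $C$ is *red* when $Q(C)$ has a vertex of that kind with a higher label than both ends.
- If $C$ joins $i$ to $\bar j$, then $C$ is *red* when $Q(C)$ has a vertex $k$ with $k>i$ or a vertex $\bar k$ with $k>j$.

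All other chords of $S$ are *green*.

These definitions do not depend on the shape of $P$. We place $1,\dots,n+1$ clockwise on the unit circle, inside the open first quadrant, and we place $\bar i$ opposite $i$. From left to right, the vertices then read $\overline{n+1},\dots,\bar 1,1,\dots,n+1$. A point is said to be *above* or *below* a chord if it is strictly above or below the line containing that chord.

**Lemma 1.** *A chord $C$ of $S$ is green iff its slope is smaller than that of $C'$.*

*Proof.* The half-turn preserves colours and slopes, so we may assume that $Q(C)$ has at least two unbarred vertices. Let $i<j$ be the highest two. They are neighbours in $Q(C)$, so they lie on different diagonals, $D_i$ and $D_j$.

If $C=D_i$, then $C$ is red, on account of $j$. If $C=D_j$, then $C$ is green. This is clear when its other end is unbarred; otherwise $Q(C)$ has vertices $i,j,\bar k,\bar l$ with $k<l$, and $C$ joins $j$ to $\bar l$.

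As the two rightmost vertices of $Q(C)$, the vertices $i$ and $j$ are the right ends of the diagonals. Since $i$ comes just before $j$ in clockwise order around $Q(C)$, it is above $D_j$. Hence $D_j$ has the smaller slope. ∎

Write $S\to T$, and call this a *flip*, if $T$ results from $S$ by replacing a green chord $C$ and its partner $\bar C$ with $C'$ and $\overline{C'}$. The case $C=\bar C$ is allowed, and then $C'=\overline{C'}$. If $C\ne\bar C$, these chords are parallel, so they bound no common triangle and the two replacements do not interfere. In either case $T\in T_n^B$, and no side of $Q(C)$ is removed.

**Theorem 1** [Tho, Rea]. *The set $T_n^B$ carries a lattice structure in which $T$ covers $S$ iff $S\to T$.*

The proof occupies the next section. Write $S\le T$ if $T$ can be reached from $S$ by zero or more flips. By Lemma 1, a flip strictly increases the sum of the slopes of the chords, so $\le$ is a partial order. We will describe this order by crossings, and read off covers and joins from that description.

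## Slopes and crossings

From now on we take Lemma 1 as the definition of green. All that we use about $P$ is that it is convex and centrally symmetric, with no two vertices on a vertical line. When we write a segment as $ab$, its left end is $a$.

Recall that a chord *rises through* another if it crosses it and has the larger slope. For a chord $B$, let $h_B(x)$ be the signed vertical height of the point $x$ over the line containing $B$. This is an affine function of $x$. By the convexity of $P$, for any vertex $a$ to the left of a vertex $b$,

$$ab \text{ is a chord rising through } B \iff h_B(a)<0<h_B(b). \tag{1}$$

For sets of chords $X$ and $Y$, write $X\preceq Y$ if no chord of $X$ rises through a chord of $Y$. We use the same notation for single chords. Observe that $X\preceq Y$ and $Y\preceq X$ both hold iff no chord of $X$ crosses a chord of $Y$.

**Lemma 2.** *If $S\le T$ and $T\preceq Y$, then $S\preceq Y$.*

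*Proof.* We may assume that $S\to T$. Suppose that a chord $C=uv$ of $S$ rises through some $B\in Y$, so that $h_B(u)<0<h_B(v)$. Then $C\notin T$, so $C$ is one of the green chords being flipped. Its replacement $C'=pq$ has larger slope than $C$, and hence than $B$. Thus $h_B(p)<h_B(q)$, and so $h_B(p)<0$ or $h_B(q)>0$.

Both $u$ and $p$ are to the left of the point $C\cap C'$, and both $v$ and $q$ are to its right. By (1), one of $pv$ and $uq$ is therefore a chord rising through $B$. It is a side of $Q(C)$, so it belongs to $T$. This contradicts $T\preceq Y$. ∎

**Lemma 3.** *Suppose that a chord $A$ rises through at least one chord of $S\in T_n^B$. Among the chords of $S$ through which it rises, let $C$ have least slope. Then:*

*(i) $C$ is green.*

*(ii) If $B$ is a chord with $S\preceq B$ and $A\preceq B$, then $C'\preceq B$.*

*Proof.* Let $A=ab$ and $C=uv$ cross at $z$. Let $p$ and $q$ be the vertices of $Q(C)$ below and above $C$ respectively. We claim:

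$(*)$ *The vertex $p$ is to the left of $z$. Moreover, either $a=p$, or $A$ crosses a side $pw$ of $Q(C)$ whose left end is $p$.*

Followed leftwards from $z$, the chord $A$ enters the triangle with vertices $u,v,p$. If it ends at $p$, the claim is clear. Otherwise it leaves by crossing one of the two sides at $p$.

- Suppose it crosses the side joining $p$ and $v$. Since $v$ is below $A$, the vertex $p$ is above $A$. A point above $A$ and below $C$ is to the left of $z$. So $p$ is to the left of $z$, and hence of $v$.
- Suppose it crosses the side joining $p$ and $u$, which is then a chord of $S$. If $p$ were to the right of $u$, this chord would have smaller slope than $C$, because $p$ is below $C$. Then $A$ would rise through it, contrary to the choice of $C$. So $p$ is to the left of $u$, and hence of $z$.

This proves $(*)$. Rotating the picture by a half-turn preserves slopes and crossings, and exchanges the roles of $a,u,p$ with those of $b,v,q$. Hence $q$ is to the right of $z$. Thus $C'=pq$ has its left end below $C$ and its right end above $C$, which proves (i).

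For (ii), suppose that $S\preceq B$ and that $C'$ rises through $B$, so that $h_B(p)<0<h_B(q)$. We must show that $A$ rises through $B$.

If $a=p$, then $h_B(a)<0$. Otherwise take the chord $pw\in S$ given by $(*)$. It does not rise through $B$, so $h_B(w)\le 0$ by (1), and $h_B$ is negative on the interior of $pw$. Since $A$ leaves $Q(C)$ through $pw$ on its way to $a$, the vertices $a$ and $q$ are on opposite sides of $pw$. The segment from $q$ to $a$ therefore crosses $pw$. Along this segment the affine function $h_B$ starts positive and becomes negative, so again $h_B(a)<0$.

By the same rotation, $h_B(b)>0$. So $A$ rises through $B$, by (1). ∎

For a centrally symmetric set of chords $Y$, possibly empty, put
$$L(Y)=\{S\in T_n^B \mid S\preceq Y\}.$$

**Lemma 4.** *Let $M$ be a maximal element of $L(Y)$ with respect to $\le$. Then $X\preceq Y$ implies $X\preceq M$, for every set of chords $X$.*

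*Proof.* Suppose that $X\preceq Y$ and that some $A\in X$ rises through a chord of $M$. Lemma 3 gives a green chord $C$ of $M$ with $C'\preceq Y$. Since $Y$ is symmetric, $\overline{C'}\preceq Y$ as well. Flipping $C$ and $\bar C$ produces a larger element of $L(Y)$, a contradiction. ∎

**Proposition 1.** *For $S,T\in T_n^B$, we have $S\le T$ iff $S\preceq T$.*

*Proof.* Since $T\preceq T$, Lemma 2 shows that $S\le T$ implies $S\preceq T$. Conversely, suppose that $S\preceq T$, and choose a maximal element $M$ of $L(T)$ with $S\le M$. Then $M\preceq T$, and Lemma 4 with $X=Y=T$ gives $T\preceq M$. So no chord of $M$ crosses a chord of $T$, and $M=T$. ∎

**Proposition 2.** *$T$ covers $S$ iff $S\to T$.*

*Proof.* Every cover is a flip, by the definition of $\le$. Conversely, let $S\to T$ flip $C$ and $\bar C$, and suppose that $S\le R\le T$. By Proposition 1, each chord $B\in S\cap T$ satisfies $B\preceq R$ and $R\preceq B$. It thus crosses no chord of $R$, and so belongs to $R$. All that is left to choose in $R$ is a diagonal of $Q(C)$, which determines that of $Q(\bar C)$ by symmetry. Hence $R=S$ or $R=T$. ∎

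**Proposition 3.** *The poset $(T_n^B,\le)$ is a lattice.*

*Proof.* Given $S$ and $T$, let $Y$ be the set of all chords which occur in some common upper bound of $S$ and $T$. This set is symmetric, and $S,T\in L(Y)$ by Proposition 1. Let $M$ be a maximal element of $L(Y)$. Lemma 4 gives $S\preceq M$ and $T\preceq M$. Also $M\preceq U$ for every common upper bound $U$, because $U\subseteq Y$. By Proposition 1, $M$ is the join of $S$ and $T$.

Reflecting $P$ in a horizontal line negates all slopes, and so reverses the order. The arguments of this section apply equally to the reflected polygon, and its joins are the meets for $P$. ∎

Propositions 2 and 3 together prove Theorem 1. ∎

Other placements of the vertices give the other type $B$ Cambrian lattices of [Rea], with no change to this section. If the symmetry requirements are dropped and chords are flipped one at a time, the same proof treats the type $A$ Cambrian lattices, including the usual Tamari lattice. (The rotation in Lemma 3 does not need $P$ to be symmetric.)

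## Homotopy types

Lemma 4 also gives a quick proof of [Tho, Theorem 3], by an argument familiar from crosscut-simplicial lattices [Mc2]. Here we quote one result, the crosscut theorem [Bjö, Theorem 10.8]: for a finite lattice $K$ with $\hat 0\ne\hat 1$, the order complex of $K\setminus\{\hat0,\hat1\}$ is homotopy equivalent to the complex of those sets of atoms whose join is not $\hat 1$. We count the complex $\{\emptyset\}$ as a sphere of dimension $-1$.

**Theorem 2** [Tho, Rea]. *For $S<T$ in $T_n^B$, the open interval $(S,T)$ has the homotopy type of a point or of a sphere.*

*Proof.* Let $S_1,\dots,S_k$ be the atoms of $[S,T]$, where $S\to S_i$ flips $C_i$ and $\bar C_i$. Fix $i$ and put $Y=\{C_i,\bar C_i\}$. The triangulation $S$ and all the $S_j$ with $j\ne i$ contain $Y$, so they lie in $L(Y)$. If $M$ is maximal in $L(Y)$, they are all at most $M$, by Lemma 4 and Proposition 1.

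On the other hand, $C_i'$ rises through $C_i$, so $S_i\not\le M$ by Lemma 2. Hence $T\not\le M$, and no set of atoms omitting $S_i$ has join $T$. As $i$ was arbitrary, the complex in the crosscut theorem is a simplex or the boundary of a simplex. ∎
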